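\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Explicit rumor spreading with an optimal number of random bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the push protocol, each node that knows a rumor forwards it to one random neighbor per round. On an $n$-node expander whose degrees agree up to a constant factor, all nodes are informed in $O(\log n)$ rounds. The probabilistic method shows that $O(\log n)$ random bits, for the whole network and all rounds together, are enough for this, and $\Omega(\log n)$ bits are necessary. The best explicit protocol, due to Guo and Sun \cite{GS15}, uses $O(\log n\log\log n)$ bits.

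We give an explicit protocol that takes $O(\log n)$ rounds and $O(\log n)$ random bits on every such expander, which is optimal in both respects. On the complete graph, $O(\log n)$ bits also give the running time $\log_2 n+\ln n$ of the fully random protocol up to a factor $1+\eta$, for any constant $\eta>0$; the previous explicit bound for that running time was $O(\log^2 n)$ bits. If nodes know the names of their neighbors, $O(\log n)$ bits suffice on every graph, with running time nearly linear in the inverse spectral gap.

The main step is to bound the growth of all possible sets of informed nodes by a single matrix. A matrix sampler then selects a short list of blocks of rounds that can be reused throughout the process.
\end{abstract}

\section{Introduction}
This paper is about the randomness needed for \emph{rumor spreading} \cite{FG85,DGH87,FPRU90}. One node of an unknown network, the source, holds a message. In each round, every node that holds the message sends it to one neighbor. If all these choices are uniform and independent, the message reaches every node of an expander in logarithmically many rounds, but the network may consume $\Theta(n\log^2 n)$ random bits. We ask how few bits an efficiently computable protocol can use without becoming slower.

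We work in the model of Guo and Sun \cite{GS15}. The network is a connected simple graph on $n$ nodes, which have distinct names in $[n^{O(1)}]$. A node $u$ knows $n$, its name and its degree $d_u$. Its edges are numbered by \emph{ports} $1,\ldots,d_u$ in an arbitrary order. Logarithms are to base two and $n$ is sufficiently large.

\begin{definition}
A \emph{push protocol with seed length $r$} is a function that maps a seed in $\zo^r$, a name, a degree and a round number to a port. The source draws a uniformly random seed, which travels with the rumor together with the round number. In each round, every informed node sends the rumor through the port given by the function. The protocol is \emph{explicit} if the function is computable in time $\poly(\log n)$.
\end{definition}

The \emph{spectral gap} of a graph is the second smallest eigenvalue of its normalized Laplacian. Its \emph{irregularity} is $\Delta/d_{\min}$, the ratio of the largest degree to the smallest.

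The number of informed nodes at most doubles in a round, so $\log n$ rounds are necessary. A protocol running for $T$ rounds uses at most $T2^r$ ports of each node. If $T2^r<n-1$, the ports of the complete graph can be numbered so that some node is never called. Thus a protocol taking $O(\log n)$ rounds on all expanders needs $r\geq(1-o(1))\log n$. Lower bounds of this kind, and non-explicit protocols with $O(\log n)$ bits, appear in \cite{GW11,GS15}.

Explicit protocols have approached this bound in several steps. The quasirandom protocol of Doerr, Friedrich and Sauerwald \cite{DFS08} uses $O(n\log n)$ bits. Giakkoupis, Sauerwald, Sun and Woelfel \cite{GSSW12} reduced this to $O(\log^2 n)$ bits on expanders, and Guo and Sun \cite{GS15} to $O(\log n\log\log n)$. We close the remaining gap.

\begin{theorem}[Main]\label{th:main}
For all constants $\alpha>0$ and $\beta,c\geq1$ there is an explicit push protocol with seed length $O(\log n)$ and the following property. On every $n$-node graph with spectral gap at least $\alpha$ and irregularity at most $\beta$, and from every source, all nodes are informed within $O(\log n)$ rounds with probability at least $1-n^{-c}$.
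\end{theorem}

Guo and Sun reduce the problem to fooling a branching program of logarithmic length and polynomial width with polynomially small error. Generators for that task with logarithmic seed are not known, and we do not construct one. Our proof only needs one-sided estimates with inverse polylogarithmic error, provided that they hold for all informed sets simultaneously.

\subsection{Complete graphs and general graphs}
On the complete graph the fully random protocol takes $(1+o(1))(\log n+\ln n)$ rounds \cite{FG85,Pit87}. Guo and Sun attain this time with $O(\log n\,(\log\log n+\log\Delta))$ bits, which is $O(\log^2 n)$ here. We come within any constant factor larger than one using optimal randomness.

\begin{theorem}\label{th:complete}
For every constant $\eta>0$ there is an explicit push protocol with seed length $O(\log n)$ that, for every numbering of the ports, informs all nodes of the complete graph within $(1+\eta)(\log n+\ln n)$ rounds with probability $1-n^{-\Omega(1)}$.
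\end{theorem}

For graphs with small spectral gap, \cite{GS15} also studies a model in which a node knows the names of its neighbors and its own position in their adjacency lists. Their protocol for it uses $O((\log(\beta/\alpha)+\log\log n)\log n)$ bits and $O((\beta^2/\alpha)\log n)$ rounds. In that model a separate and simpler argument gives logarithmic seed length on all graphs.

\begin{theorem}\label{th:general}
Suppose that every node also knows $\Delta$ and the name of the neighbor behind each port. For all constants $\eps>0$ and $c\geq1$ there is a push protocol with seed length $O(\log n)$, computable in time $\poly(\log n)$ per port, with the following property. On every connected graph with spectral gap $\alpha$ and irregularity $\beta$, with probability at least $1-n^{-c}$, all nodes are informed within
\begin{itemize}
\item $O((\beta/\alpha)\log n)$ rounds if $\beta/\alpha\leq n^{1/(3\log\log n)}$, and
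\item $O((\beta/\alpha)^{1+\eps}\log n)$ rounds in all cases.
\end{itemize}
\end{theorem}

We do not know how to obtain Theorem \ref{th:general} when nodes do not know their neighbors. In Theorem \ref{th:main} the constant in the seed length depends on $\alpha$ and $\beta$.

\subsection{Matrix samplers over small domains}
A \emph{matrix sampler} over $\zo^m$ with \emph{accuracy} $\eps$ and \emph{failure probability} $\delta$ maps a random seed to a list $z_1,\ldots,z_D\in\zo^m$. We require that for every function $F$ from $\zo^m$ to real symmetric matrices of a fixed dimension at most $n$ with $\|F\|\leq1$,
\[
\Pr\Big[\Big\|\frac1D\sum_{i=1}^D F(z_i)-\E F\Big\|>\eps\Big]\leq\delta,
\]
where $\|\cdot\|$ is the spectral norm. The proofs of Theorems \ref{th:main} and \ref{th:complete} use the following sampler.

\begin{theorem}\label{th:sampler}
For every constant $a\geq1$ and every $m\leq(\log n)^{1/4}$ there is a matrix sampler over $\zo^m$ with accuracy $(\log n)^{-a}$, failure probability $n^{-a}$ and seed length $O(\log n)$. The length of its list is a power of two, and the list is computable in time $\poly(\log n)$.
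\end{theorem}

Expander walks \cite{GLSS18} need $O(\eps^{-2}\log n)$ bits at failure probability $1/\poly(n)$, which is too many when $\eps=o(1)$. The two samplers of Xun and Zuckerman \cite{XZ25} use either $O(\log n\log\log n)$ bits or a list of polynomial length.

Our sampler is Trevisan's construction \cite{NW94,Tre01}, applied to a truth table with limited independence. A statement of this kind is to be expected from the quantum security of Trevisan's extractor \cite{DPVR12} and the correspondence between quantum-proof extractors and matrix samplers studied by Cheng and Wu \cite{CW26}. We give a short direct proof. Subsampling a list of polylogarithmic length with $O(\log n/\log\log n)$-wise independent indices, so as to get polynomially small failure probability from a logarithmic seed, is a device used by Meka \cite{Mek17} and in \cite{XZ25}.

\section{Overview of construction}
We use the following notation.
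\begin{itemize}
\item A \emph{round} assigns a port to every node. Our rounds are described by strings $\sigma\in\zo^m$ with $m=O(\log n)$. We say that $u$ \emph{calls} $v$ if the port of $u$ leads to $v$, whether or not $u$ is informed.
\item For a set $S$ of nodes, $\Gamma^+_\sigma(S)$ consists of $S$ and the nodes called by $S$. The set $\Gamma^-_\sigma(S)$ consists of $S$ and the nodes that call into $S$.
\item For $\Gamma\in\{\Gamma^+,\Gamma^-\}$ and a sequence of rounds $y=(\sigma_1,\ldots,\sigma_b)$, put $\Gamma_y=\Gamma_{\sigma_b}\circ\cdots\circ\Gamma_{\sigma_1}$. This map is monotone and $S\subseteq\Gamma_y(S)$.
\item $K=\log n$, and $J$ is the $n\times n$ matrix with all entries $1/n$. For a vector, $\|x\|$ is the Euclidean norm.
\end{itemize}

As in \cite{GS15}, we grow a set forward from the source and a set backward from the target. If both sets contain more than half of the nodes, they meet. So it is enough to construct a sequence of $O(\log n)$ rounds that grows any single node past $n/2$, under $\Gamma^+$ and under $\Gamma^-$.

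\paragraph{Analyzing one round} The set to be grown depends on the earlier random bits, and there are exponentially many candidates for it. The next definition controls all of them through the one matrix $\E[A_y^{\top}A_y]$.

\begin{definition}
A random sequence of rounds $y$ is \emph{$(\theta,C,\rho)$-spreading} for $\Gamma$ if one can attach to each value of $y$ a nonnegative $n\times n$ matrix $A_y$, with all column sums equal to $1$ and $\|A_y\|\leq\rho$, such that for every vector $x\geq0$,
\[
\supp(A_yx)\subseteq\Gamma_y(\supp\,x)\qquad\text{and}\qquad \E_y\|A_yx\|^2\leq\theta\|x\|^2+C\|x\|_1^2/n.
\]
\end{definition}

The matrices occur only in the analysis and may depend on the whole graph. In Section \ref{sec:round} we show that one round with pairwise independent choices is spreading on an expander, with constants $\theta<1$, $C$ and $\rho$.

\paragraph{Analyzing growth} Independent spreading rounds would cost $O(\log^2 n)$ bits in total. The following theorem reduces this to $O(\log n)$.

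\begin{theorem}\label{th:growth}
Fix constants $0<\theta<1$, $0<\eta<1-\theta$, $C>0$ and $\rho,a\geq1$, and let $K/a\leq T\leq aK$. There are generators $G_1,G_2$, computable in time $\poly(\log n)$, each mapping $O(\log n)$ random bits to a sequence of at most $T$ rounds. Whenever a uniformly random round $\sigma\in\zo^m$ is $(\theta,C,\rho)$-spreading for $\Gamma$, they satisfy:
\begin{enumerate}
\item For every nonempty $S$, \ $\Pr\big[|\Gamma_{G_1}(S)|\leq n/K\big]\leq n(\theta+\eta)^{(1-o(1))T}+n^{-a}$.
\item If $\theta+C/2\leq1-2\eta$, then for every $S$ with $|S|>n/K$, \ $\Pr\big[|\Gamma_{G_2}(S)|\leq n/2\big]\leq e^{-\eta T/3}+n^{-a}$.
\end{enumerate}
\end{theorem}

\subsection{Constructing the generators}
Both generators follow the pattern of Nisan and Zuckerman \cite{NZ96}: draw one list with a sampler, and then pick from it repeatedly with short fresh indices. We do this at two levels.

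First, an expander walk gives a list of $O(\log n)$ rounds such that a random member of the list is still spreading. A round now costs $O(\log\log n)$ bits. Next, we group rounds into blocks of length $\Theta(\log\log n)$. A block multiplies the size of a small set by about $K$, but costs $O((\log\log n)^2)$ bits. Theorem \ref{th:sampler} gives a list of $\poly(\log n)$ blocks that does nearly as well on every set. A block from this list costs $O(\log\log n)$ bits, which is a constant number of bits per round.

This handles sets of size up to $n/K$. The last $O(\log\log n)$ doublings need a different argument to succeed with probability $1-1/\poly(n)$. For these we fix the set reached so far, draw new lists, and make $O(\log n/\log\log n)$ attempts, each of which fails with probability at most $2/K$.

\section{Preliminaries}
\subsection{Pseudorandomness}
A uniformly random polynomial of degree less than $k$ over $\mathbb{F}_{2^w}$ has $k$-wise independent uniform values and is described by $kw$ bits.

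A \emph{$\lambda$-expander} is a regular graph whose normalized adjacency matrix has all nontrivial eigenvalues in $[-\lambda,\lambda]$. For every $m$ and $0<\lambda\leq1/2$ there is a $\lambda$-expander on $\zo^m$ whose degree is a power of two of size $\poly(1/\lambda)$ and whose neighbors are computable in time $\poly(m,\log(1/\lambda))$; see \cite{Vad12}. Our walks always start at a uniformly random vertex.

\begin{lemma}[\cite{AKS87,AFWZ95}]\label{lm:hit}
A walk with $T$ vertices on a $\lambda$-expander stays inside a given set of density at most $\mu$ with probability at most $(\mu+\lambda)^T$.
\end{lemma}

\begin{theorem}[\cite{GLSS18}]\label{th:glss}
For all constants $\eps>0$ and $a\geq1$ there is $D=O(\log n)$, a power of two, such that a walk with $D$ vertices on a $\frac12$-expander is a matrix sampler over $\zo^m$ with accuracy $\eps$ and failure probability $n^{-a}$. Its seed length is $m+O(\log n)$.
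\end{theorem}

\begin{lemma}[Designs \cite{NW94,Tre01}]\label{lm:design}
For integers $1\leq r\leq\ell$ and $m\leq2^r$ there are sets $I_1,\ldots,I_m\subseteq[h]$, with $h=O(\ell^2/r)$, that have size $\ell$ and pairwise intersections of size at most $r$. They can be found in time $\poly(m,2^h)$.
\end{lemma}

The next lemma is the operator form of derandomized squaring \cite{RV05,JMRW22}. It is needed only for Theorem \ref{th:general}, and the appendix contains a proof.

\begin{lemma}\label{lm:rv}
Let $B_\sigma$ be square matrices indexed by the vertices of a $\lambda$-expander, with $\|B_\sigma\|\leq1$ and $\|\E B_\sigma\|\leq1-g$. For a walk $\sigma_1,\sigma_2,\ldots$ on the expander,
\[
\|\E B_{\sigma_2}B_{\sigma_1}\|\leq1-(1-\lambda)(2g-g^2),\qquad
\|\E B_{\sigma_{2t+1}}\cdots B_{\sigma_1}\|\leq\big(1-(1-\lambda)^2g\big)^t.
\]
\end{lemma}

\subsection{Probability and linear algebra}
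The following three facts are elementary; their proofs are in the appendix.

\begin{fact}\label{f:lap}
The unnormalized Laplacian $L$ of a graph with spectral gap at least $\alpha$ satisfies $L\succeq\alpha d_{\min}(I-J)$.
\end{fact}

\begin{fact}\label{f:drift}
Let $S_0\subseteq S_1\subseteq\cdots$ be random nonempty sets with $S_0$ fixed. Suppose that, conditioned on any history with $|S_t|\leq N$, we have $\E[1/|S_{t+1}|]\leq\mu/|S_t|$. Then $\Pr[|S_t|\leq N]\leq\mu^tN/|S_0|$ for all $t$.
\end{fact}

\begin{fact}\label{f:moment}
Let $t$ be even and let $X_1,\ldots,X_Q$ be $t$-wise independent symmetric matrices of dimension at most $n$, with $\E X_s=0$ and $\|X_s\|\leq2$. Then for all $\xi>0$,
\[
\Pr\Big[\Big\|\frac1Q\sum_sX_s\Big\|>\xi\Big]\leq n\Big(\frac{2t}{\xi\sqrt Q}\Big)^t.
\]
\end{fact}

\section{Analyzing one round}\label{sec:round}
Fix a constant $k\geq2$ and $w=O(\log n)$ such that $2^w\geq16n^2$ and all names fit in $w$ bits. A string $\sigma\in\zo^{kw}$ describes a polynomial $h_\sigma$ of degree less than $k$ over $\mathbb{F}_{2^w}$. In the round $\sigma$, node $u$ evaluates $h_\sigma$ at its name, reads the value $h_\sigma(u)$ as an integer, and uses port $1+(h_\sigma(u)\bmod d_u)$. Any $k$ nodes choose independently.

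\begin{lemma}\label{lm:round}
Let the graph have spectral gap at least $\alpha$ and irregularity at most $\beta$, and put $\kappa=(\alpha/(128\beta))^2$. A uniformly random round is $(1-6\kappa,8\kappa,2)$-spreading for $\Gamma^+$ and for $\Gamma^-$.
\end{lemma}
\begin{proof}
Let $p$ be the power of two with $1/(16\Delta)<p\leq1/(8\Delta)$. For each ordered pair $(u,v)$ of adjacent nodes, which we call an arc, at least $\lfloor2^w/d_u\rfloor\geq p2^w$ values of $h_\sigma(u)$ make $u$ call $v$. Mark exactly $p2^w$ of them. The arc is \emph{active} if $h_\sigma(u)$ is one of its marked values. It is \emph{isolated} if it is active and no other active arc touches $u$ or $v$.

Condition on $(u,v)$ being active. No other arc leaving $u$ is active. At most $3\Delta$ further arcs touch $u$ or $v$, and each has a tail different from $u$, so each is active with probability $p$. Hence the probability $\pi_{uv}$ that $(u,v)$ is isolated is at least $p(1-3\Delta p)\geq p/2$. We equalize these probabilities with weights, much as \cite{GS15} does for reversed walks: put $\omega_{uv}=p/(2\pi_{uv})\leq1$ and
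\[
Z^+_\sigma=\sum_{(u,v)\text{ isolated}}\omega_{uv}(e_v-e_u)e_u^{\top},\qquad
Z^-_\sigma=\sum_{(u,v)\text{ isolated}}\omega_{uv}(e_u-e_v)e_v^{\top}.
\]
Let $Z_\sigma$ be either of these. Its columns sum to zero and $\E Z_\sigma=-(p/2)L$. Isolated arcs share no nodes, so $\|Z_\sigma x\|^2\leq2\|x\|^2$ for all $x$.

Put $\eps=\alpha/(128\beta)$ and $A_\sigma=I+\eps Z_\sigma$. This matrix is nonnegative, has column sums $1$ and norm at most $2$, and satisfies the support condition for the corresponding direction. By Fact \ref{f:lap}, $pL\succeq(\alpha/(16\beta))(I-J)=8\eps(I-J)$. So for $x\geq0$,
\[
\E\|A_\sigma x\|^2\leq\|x\|^2-\eps p\,x^{\top}Lx+2\eps^2\|x\|^2\leq(1-6\eps^2)\|x\|^2+8\eps^2\|x\|_1^2/n.\qedhere
\]
\end{proof}

For Theorem \ref{th:complete} we need the correct doubling rate, and also the correct rate at which the last nodes are reached. On the complete graph, $u$ calls a given $v\neq u$ with probability between $1/n$ and $2/n$, because $2^w\geq16n^2$.

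\begin{lemma}\label{lm:fast}
For every constant $\eta>0$, a uniformly random round on the complete graph is $(\frac12+\eta,6,\rho)$-spreading for $\Gamma^+$, where $\rho$ depends only on $\eta$.
\end{lemma}
\begin{proof}
Let $M=\lceil1/\eta\rceil$. If $u$ calls $v$ and at most $M$ nodes call $v$, put $A_\sigma e_u=(e_u+e_v)/2$. Otherwise put $A_\sigma e_u=e_u$. The column sums are $1$ and the row sums are at most $1+M$, so $\|A_\sigma\|\leq\sqrt{1+M}$.

Given that $u$ calls $v$, the expected number of other nodes calling $v$ is at most $2$. So the second case has probability at most $2/M$, and $\E\|A_\sigma e_u\|^2\leq\frac12+\eta$. For $u\neq u'$, the inner product $\langle A_\sigma e_u,A_\sigma e_{u'}\rangle$ is at most $1$. It vanishes unless one of $u,u'$ calls the other or both call the same node, which has probability at most $6/n$. Expanding $\|A_\sigma x\|^2$ for $x\geq0$ gives the claim.
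\end{proof}

\begin{lemma}\label{lm:last}
Let $k$ be even with $2^{k+1}/(k+1)!\leq\eta$. On the complete graph, let $S$ be a set of at least $\mu n$ nodes and let $v\notin S$. In a uniformly random round, the probability that no node of $S$ calls $v$ is at most $e^{-\mu}+\eta$.
\end{lemma}
\begin{proof}
Let $p_u$ be the probability that $u$ calls $v$, so that $\mu\leq\sum_{u\in S}p_u\leq2$. Let $s_j$ be the $j$th elementary symmetric polynomial in these numbers. By the Bonferroni inequalities and $k$-wise independence, the probability in question is at most $\sum_{j=0}^k(-1)^js_j$. The Bonferroni inequalities for fully independent events bound this sum by $\prod_u(1-p_u)+s_{k+1}\leq e^{-\mu}+2^{k+1}/(k+1)!$.
\end{proof}

\section{A matrix sampler over small domains}
\begin{proof}[Proof of Theorem \ref{th:sampler}]
Put $r=\lceil(\log K)/4\rceil$ and $\ell=2\lceil(a+3)\log K\rceil+2$. Let $t$ be the least even integer that is at least $(a+2)K/\log K$. Then $m\leq2^r\leq2K^{1/4}$ and $t\leq K$. Take the sets $I_1,\ldots,I_m\subseteq[h]$ of Lemma \ref{lm:design}, where $h=O(\log K)$.

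The seed describes a function $g:\zo^\ell\to\zo$ with $t$-wise independent uniform values. This takes $t\ell=O(\log n)$ bits. The list consists of the $2^h=\poly(\log n)$ strings
\[
\big(g(z|_{I_1}),\ldots,g(z|_{I_m})\big),\qquad z\in\zo^h.
\]

Fix $F$. For $0\leq i\leq m$ let
\[
H_i=\E_{z,u}F\big(g(z|_{I_1}),\ldots,g(z|_{I_i}),u_{i+1},\ldots,u_m\big),
\]
where $z$ and the bits $u_j$ are uniform. Then $H_0=\E F$, and $H_m$ is the average of $F$ over the list. It suffices to show that, with probability at least $1-n^{-a}$, we have $\|H_i-H_{i-1}\|\leq K^{-a}/m$ for all $i$.

Identify $\zo^{I_i}$ with $\zo^\ell$. An \emph{$i$-table} is a tuple $\tau=(\tau_1,\ldots,\tau_{i-1})$ in which $\tau_j:\zo^{I_i}\to\zo$ depends only on the coordinates in $I_i\cap I_j$. Over all $i$ there are at most $m2^{m2^r}\leq m2^{2\sqrt K}\leq n$ tables. For an $i$-table $\tau$, a string $s\in\zo^{I_i}$ and a bit $b$, put
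\[
F_\tau(s,b)=\E_uF\big(\tau_1(s),\ldots,\tau_{i-1}(s),b,u_{i+1},\ldots,u_m\big),\qquad
X^\tau_s=F_\tau(s,g(s))-\E_bF_\tau(s,b).
\]
For a fixed table, the matrices $X^\tau_s$ are $t$-wise independent, have mean zero, and have norm at most $2$. Apply Fact \ref{f:moment} with $Q=2^\ell$ and $\xi=K^{-a}/m$. Since $\sqrt Q\geq2K^{a+3}$ and $t,m\leq K$,
\[
\Pr_g\Big[\big\|\E_sX^\tau_s\big\|>K^{-a}/m\Big]\leq nK^{-t}\leq n^{-a-1}.
\]
So with probability at least $1-n^{-a}$, we have $\|\E_sX^\tau_s\|\leq K^{-a}/m$ for all tables at once. Fix such a $g$.

For each setting of the bits of $z$ outside $I_i$, the values $g(z|_{I_j})$ with $j<i$, viewed as functions of $s=z|_{I_i}$, form an $i$-table $\tau$. The difference $H_i-H_{i-1}$ is the average of $\E_sX^\tau_s$ over these settings. Its norm is therefore at most $K^{-a}/m$.
\end{proof}

\section{Analyzing growth}
We first collect three properties of spreading sequences.

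\begin{lemma}\label{lm:props}
Let $y$ be $(\theta,C,\rho)$-spreading for $\Gamma$, with $\theta<1$.
\begin{enumerate}
\item For every nonempty $S$, \ $\E[1/|\Gamma_y(S)|]\leq\theta/|S|+C/n$.
\item The concatenation of $b$ independent copies of $y$ is $(\theta^b,C/(1-\theta),\rho^b)$-spreading.
\item If the average of $A_y^{\top}A_y$ over a list of values of $y$ is within $\eta$ of $\E[A_y^{\top}A_y]$ in spectral norm, then a uniformly random member of the list is $(\theta+\eta,C,\rho)$-spreading.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The vector $A_y\one_S$ has sum $|S|$ and is supported in $\Gamma_y(S)$. By Cauchy--Schwarz, $1/|\Gamma_y(S)|\leq\|A_y\one_S\|^2/|S|^2$. Take expectations.

(2) Attach the product of the $b$ matrices to the concatenation. Let $x_0=x\geq0$ and let $x_j$ be the vector after $j$ of the matrices have been applied. Then $x_j\geq0$ and $\|x_j\|_1=\|x\|_1$, so $\E\|x_j\|^2\leq\theta\E\|x_{j-1}\|^2+C\|x\|_1^2/n$. Sum the geometric series.

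(3) This follows from $\|A_yx\|^2=x^{\top}A_y^{\top}A_yx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:growth}]
Put $\theta'=\theta+\eta$ and $C'=C/(1-\theta')$. The generators differ only in a block length $b=\Theta(\log K)$:
\[
b=\Big\lceil\frac{\log K}{\log(1/\theta')}\Big\rceil\ \text{ for }G_1,\qquad b=\Big\lceil\frac{2\ln K}{\eta}\Big\rceil\ \text{ for }G_2.
\]
Each performs three steps with independent random bits.
\begin{itemize}
\item Using Theorem \ref{th:glss} with accuracy $\eta/\rho^2$ and failure probability $n^{-a-1}$, draw a list $\mathcal R$ of $D=O(\log n)$ rounds.
\item A \emph{block} is a sequence of $b$ members of $\mathcal R$. It is described by $b\log D=O((\log\log n)^2)$ bits. Using Theorem \ref{th:sampler} with accuracy at most $1/(K\rho^{2b})$ and failure probability at most $n^{-a-1}$, draw a list $\mathcal B$ of blocks. This is possible because $\rho^{2b}=K^{O(1)}$.
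\item Output the concatenation of $R=\lfloor T/b\rfloor$ independent uniformly random members of $\mathcal B$.
\end{itemize}
The first two steps use $O(\log n)$ bits. Since $|\mathcal B|=K^{O(1)}$, the third uses $O(R\log K)=O(\log n)$ bits.

Apply the first sampler to $\sigma\mapsto A_\sigma^{\top}A_\sigma/\rho^2$. By Lemma \ref{lm:props}(3), except with probability $n^{-a-1}$, a random member of $\mathcal R$ is $(\theta',C,\rho)$-spreading. Fix such a list $\mathcal R$.

\medskip\noindent\emph{Part 1.} By Lemma \ref{lm:props}(2), a uniformly random block $y$ is $(1/K,C',\rho^b)$-spreading. Apply the second sampler to $y\mapsto A_y^{\top}A_y/\rho^{2b}$. Except with probability $n^{-a-1}$, a random member of $\mathcal B$ is $(2/K,C',\rho^b)$-spreading. Fix such a list $\mathcal B$. By Lemma \ref{lm:props}(1), \emph{every} nonempty set $S'$ with $|S'|\leq n/K$ satisfies
\[
\E_{y\in\mathcal B}\frac1{|\Gamma_y(S')|}\leq\frac2{K|S'|}+\frac{C'}n\leq\frac{2+C'}{K}\cdot\frac1{|S'|}.
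\]
The $R$ picks from $\mathcal B$ are independent, so Fact \ref{f:drift} applies with one step per block. The probability that the final set has size at most $n/K$ is at most $n((2+C')/K)^R$. By the choice of $b$ this is $n(\theta')^{(1-o(1))T}$.

\medskip\noindent\emph{Part 2.} For every nonempty $S'$ with $|S'|\leq n/2$, Lemma \ref{lm:props}(1) gives
\[
\E_{\sigma\in\mathcal R}\frac1{|\Gamma_\sigma(S')|}\leq\frac{\theta'+C/2}{|S'|}\leq\frac{1-\eta}{|S'|}.
\]
Call a block $y$ \emph{bad} if $|\Gamma_y(S)|\leq n/2$, where $S$ is the fixed set in the statement. By Fact \ref{f:drift}, now with one step per round, the fraction of bad blocks is at most $(1-\eta)^bK/2\leq1/K$. Apply the second sampler to the indicator of being bad, viewed as a $1\times1$ matrix. Except with probability $n^{-a-1}$, at most a $2/K$ fraction of $\mathcal B$ is bad.

The current set always contains $S$. By monotonicity, the final set has size greater than $n/2$ unless all $R$ chosen blocks are bad. This has probability at most $(2/K)^R=e^{-(1-o(1))\eta T/2}\leq e^{-\eta T/3}$.
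\end{proof}

\section{Explicit protocols}
\subsection{Proof of Theorem \ref{th:main}}
Use the rounds of Section \ref{sec:round} with $k=2$. Take $\theta=1-6\kappa$, $C=8\kappa$ and $\rho=2$ from Lemma \ref{lm:round}, and let $\eta=\kappa$. Then $\theta+C/2=1-2\eta$. Apply Theorem \ref{th:growth} with $T=\lfloor aK\rfloor$, where the constant $a$ is so large that each of the two error bounds in that theorem is at most $n^{-c-2}$.

Let $y=(\sigma_1,\ldots,\sigma_N)$ be the output of $G_1$ followed by the output of $G_2$ on an independent seed. The protocol runs the rounds
\[
\sigma_1,\ldots,\sigma_N,\ \sigma_N,\ldots,\sigma_1.
\]
It is explicit, has seed length $O(\log n)$, and takes $2N=O(\log n)$ rounds.

Fix a node $v$ and a direction $\Gamma$. The set produced from $\{v\}$ by $G_1$ is independent of the seed of $G_2$. So the two parts of Theorem \ref{th:growth} give $\Pr[|\Gamma_y(\{v\})|\leq n/2]\leq2n^{-c-2}$. Let $s$ be the source. By a union bound, with probability at least $1-n^{-c}$,
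\[
|\Gamma^+_y(\{s\})|>n/2\qquad\text{and}\qquad|\Gamma^-_y(\{v\})|>n/2\ \text{ for every }v.
\]
Assume that this holds. After the first half of the protocol, all nodes in $\Gamma^+_y(\{s\})$ are informed.

Fix $v$, and put $W_0=\{v\}$ and $W_j=\Gamma^-_{\sigma_j}(W_{j-1})$. The set $W_N=\Gamma^-_y(\{v\})$ meets $\Gamma^+_y(\{s\})$, so it contains an informed node when the second half begins. If $W_j$ contains an informed node just before round $\sigma_j$ of the second half, then $W_{j-1}$ contains one just after it. Hence $v$ is informed at the end. \qed

\subsection{Proof of Theorem \ref{th:complete}}
Let $\eta$ be a small constant; we prove the theorem with $O(\eta)$ in place of $\eta$. Use the rounds of Section \ref{sec:round} with $k$ as in Lemma \ref{lm:last}. The protocol has four phases with independent seeds, each of length $O(\log n)$. The set informed before a phase can therefore be treated as fixed when analyzing that phase.

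\begin{enumerate}
\item Run $G_1$ with the parameters of Lemma \ref{lm:fast} and $T=\lceil(1+10\eta)\log n\rceil$. Since $\frac12+2\eta\leq2^{-(1-6\eta)}$, more than $n/K$ nodes are informed except with probability $n^{-\Omega(1)}$.
\item Run $G_2$ with the parameters of Lemma \ref{lm:round} for $\alpha=\beta=1$, as in the previous proof, and $T=\lceil\eta\log n\rceil$. More than $n/2$ nodes are now informed except with probability $n^{-\Omega(1)}$.
\item Run $T=\lceil\eta\log n\rceil$ rounds given by a walk on an $\eta$-expander on $\zo^{kw}$. By Lemmas \ref{lm:last} and \ref{lm:hit}, a given node remains uninformed with probability at most $(e^{-1/2}+2\eta)^T=n^{-\Omega(1)}$. By Markov's inequality, at least $(1-\eta)n$ nodes are informed except with probability $n^{-\Omega(1)}$.
\item Run $T$ rounds given by another such walk. A given node remains uninformed with probability at most $(e^{-(1-\eta)}+2\eta)^T$. This is at most $n^{-1-\eta}$ for some $T=(1+O(\eta))\ln n$, and a union bound covers all nodes.
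\end{enumerate}
The total number of rounds is $(1+O(\eta))(\log n+\ln n)$. \qed

\section{General graphs}
When both endpoints of an edge can compute whether it is selected, the rumor can cross it in either direction. As in \cite{BGPS06,GS15}, we can then compare the process with averaging along matchings. The resulting matrices are contractions, which was not the case in Section \ref{sec:round}, and so derandomized squaring applies.

\begin{proof}[Proof of Theorem \ref{th:general}]
Let $p$ be the power of two with $1/(8\Delta)<p\leq1/(4\Delta)$. A string $\sigma$ of $O(\log n)$ bits now describes a pairwise independent hash function on unordered pairs of names, which makes each edge \emph{active} with probability $p$. An informed node with exactly one active edge pushes along it; other nodes use port $1$.

An edge $f$ is \emph{isolated} if it is active and no adjacent edge is active. This has probability $\pi_f\geq p(1-2\Delta p)\geq p/2$. Define
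\[
A_\sigma=I-\frac12\sum_{f=\{u,v\}\text{ isolated}}\frac p{2\pi_f}\,(e_u-e_v)(e_u-e_v)^{\top}.
\]
This matrix is symmetric and doubly stochastic, $0\preceq A_\sigma\preceq I$, and $\E A_\sigma=I-pL/4$. Put $B_\sigma=(A_\sigma-J)\otimes(A_\sigma-J)$. Then $0\preceq B_\sigma\preceq(A_\sigma-J)\otimes I$. Hence $\|B_\sigma\|\leq1$ and, by Fact \ref{f:lap},
\[
\|\E B_\sigma\|\leq1-g_0,\qquad g_0=\alpha/(32\beta).
\]
To a sequence of rounds we attach the product of its matrices $B_\sigma$, with later rounds on the left.

\medskip\noindent\emph{Amplifying the gap.} Choose a constant $0<\lambda\leq1/8$ with $(2(1-\lambda))^{1+\eps}\geq2$. Put $\lambda_j=1/K$ for $j<K/\log K$, and $\lambda_j=\lambda$ for larger $j$. A seed of level $0$ is a round. A seed of level $j+1$ is a directed edge of a $\lambda_j$-expander on the seeds of level $j$. It stands for the sequence of its first endpoint followed by that of its second. A seed of level $j$ thus describes $2^j$ rounds and has length $O(\log n+j)$.

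By Lemma \ref{lm:rv}, the average matrix at level $j$ has norm at most $1-g_j$, where
\[
g_{j+1}=2g_j(1-\lambda_j)(1-g_j/2).
\]
Let $k$ be the first index with $g_k\geq1/4$. For $j<k$ we have $g_{j+1}\geq\frac32g_j$. So $k\leq1+\log_{3/2}(1/g_0)$, which is $O(\log n)$ because a connected graph has $\alpha\geq n^{-3}$ and $\beta\leq n$. Also $\sum_{j<k}g_j\leq3/4$, and therefore
\[
1\geq g_k\geq\tfrac12\,2^kg_0\prod_{j<k}(1-\lambda_j).
\]
This always gives $2^k\leq(2/g_0)^{1+\eps}$. If $\beta/\alpha\leq n^{1/(3\log\log n)}$, then $k\leq K/\log K$, the product is at least $1/2$, and $2^k\leq4/g_0$.

\medskip\noindent\emph{The protocol.} Take a walk with $2t+1$ vertices on a $\frac12$-expander on the seeds of level $k$, and run the corresponding $(2t+1)2^k$ rounds. Let $M$ be the product of their matrices $A_\sigma$. The product of the matrices $A_\sigma-J$ is $M-J$. So by Lemma \ref{lm:rv}, for some $t=O(\log n)$,
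\[
\big\|\E\,(M-J)\otimes(M-J)\big\|\leq(15/16)^t\leq n^{-c-3}.
\]
Let $s$ be the source. Looking at one entry gives $\E(M_{vs}-1/n)^2\leq n^{-c-3}$, and hence $\Pr[M_{vs}=0]\leq n^{-c-1}$ for every $v$. If $M_{vs}>0$, there is a path from $s$ to $v$ along edges that are isolated in increasing rounds, so $v$ is informed. A union bound over $v$ gives failure probability at most $n^{-c}$.

The nodes need not know $k$. The protocol runs this procedure for $k=0,1,2,\ldots$ up to $O(\log n)$, using prefixes of the same $O(\log n)$ random bits. The earlier runs cannot hurt, and they at most double the number of rounds.
\end{proof}

\appendix
\section{Missing proofs}
\begin{proof}[Proof of Lemma \ref{lm:rv}]
Let $H$ be the normalized adjacency matrix of the expander, let $u$ be the unit vector with equal positive entries, and let $P=uu^{\top}$. The matrix $N=P+(H-P)/\lambda$ has norm at most $1$, and $H=(1-\lambda)P+\lambda N$. Let $\mathbf B$ be block diagonal with blocks $B_\sigma$, and put $\mathbf H=H\otimes I$ and $U=u\otimes I$. Then
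\[
\E B_{\sigma_j}\cdots B_{\sigma_1}=U^{\top}\mathbf B\mathbf H\mathbf B\cdots\mathbf H\mathbf BU
\]
with $j$ factors $\mathbf B$. For $j=2$, substituting for $H$ bounds the norm by $(1-\lambda)(1-g)^2+\lambda$, which is the first claim. Next, $(P\otimes I)\mathbf B(P\otimes I)=P\otimes\E B_\sigma$. So the same substitution gives $\|\mathbf H\mathbf B\mathbf H\|\leq1-(1-\lambda)^2g$. For $j=2t+1$ the product contains $t$ disjoint factors $\mathbf H\mathbf B\mathbf H$, and all its other factors have norm at most $1$.
\end{proof}

\begin{proof}[Proof of Fact \ref{f:lap}]
By the variational characterization of the spectral gap,
\[
x^{\top}Lx\geq\alpha\min_{z\in\mathbb R}\sum_ud_u(x_u-z)^2\geq\alpha d_{\min}\min_{z\in\mathbb R}\sum_u(x_u-z)^2=\alpha d_{\min}\,x^{\top}(I-J)x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Fact \ref{f:drift}]
Let $\Phi_t=1/|S_t|$ if $|S_t|\leq N$, and $\Phi_t=0$ otherwise. The sets only grow, so $\Phi_t=0$ implies $\Phi_{t+1}=0$. Hence $\E\Phi_{t+1}\leq\mu\E\Phi_t$, and $\Pr[|S_t|\leq N]\leq N\E\Phi_t\leq\mu^tN/|S_0|$.
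\end{proof}

\begin{proof}[Proof of Fact \ref{f:moment}]
As $t$ is even, $\|\sum_sX_s\|^t\leq\tr(\sum_sX_s)^t$. Expand the right side into terms $\tr(X_{s_1}\cdots X_{s_t})$, each of absolute value at most $n2^t$. If some index occurs exactly once in a term, then that term has expectation zero, by $t$-wise independence and linearity in the corresponding factor. Every other term uses at most $t/2$ distinct indices, and there are at most $Q^{t/2}t^t$ such terms. Thus $\E\|\sum_sX_s\|^t\leq n(2t\sqrt Q)^t$, and Markov's inequality finishes the proof.
\end{proof}

\end{document}
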